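\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Necklace moves and 27-vertex triangulations]{All known 27-vertex triangulations of manifolds like the octonionic projective plane are PL homeomorphic}
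\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal triangulation, octonionic projective plane, manifold like a projective plane, triple flip, combinatorial manifold}
\subjclass[2020]{57Q15, 57Q25, 05E45}

\begin{document}

\begin{abstract}
In 2022 Gaifullin constructed about $1.307\cdot10^{103}$ combinatorial $16$-manifolds like the octonionic projective plane with $27$ vertices, the least possible number. They form three classes under triple flips, and it remained open whether different classes give the same PL manifold. We prove that they do. The proof uses a new move, which replaces a closed chain of balls all at once. It preserves both the PL type and the number of vertices, and it applies to triangulations that admit no triple flip. The move also produces more than $8.5\cdot10^{100}$ new $27$-vertex triangulations of the same manifold. Whether this manifold is $\OP^2$ remains open.
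\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brehm and K\"uhnel~\cite{BrKu87}, a combinatorial $d$-manifold other than the sphere has at least $3d/2+3$ vertices. In the case of equality, $d\in\{2,4,8,16\}$ and the manifold is \textit{like a projective plane} in the sense of Eells and Kuiper~\cite{EeKu62}. For $d=2$ and $d=4$ the only examples are the $6$-vertex $\RP^2$ and K\"uhnel's $9$-vertex $\CP^2$, see~\cite{KuBa83}. In dimensions $8$ and $16$ there are infinitely many PL manifolds like a projective plane, classified by Kramer~\cite{Kra03}. So in these dimensions one asks both how many minimal triangulations there are and which manifolds they represent.

The first examples with $d=8$ are due to Brehm and K\"uhnel~\cite{BrKu92}, and Gaifullin~\cite{Gai23b} found many more. All of them triangulate $\HP^2$, as is known from computer calculations of the first Pontryagin class, see~\cite{Gor19},~\cite{Gai23b}.

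The first examples with $d=16$ were constructed by Gaifullin~\cite{Gai22}. He found four triangulations $K_1,K_2,K_3,K_4$ with symmetry group $G=\rC_3^3\rtimes\rC_{13}$ of order $351$. Applying to $K_2$ the \textit{triple flips} of~\cite{BrKu92}, which preserve the PL type, he obtained a family $K_S$ indexed by the subsets $S\subseteq G$, with $K_\varnothing=K_2$ and $K_G=K_3$. Together with $K_1$ and $K_4$, this gives
$$
N_0=\frac1{351}\left(2^{351}+13\cdot2^{118}+81\cdot2^{29}\right)+2=1.3068\ldots\cdot10^{103}
$$
isomorphism classes. The later paper~\cite{Gai23a} restricts the possible symmetry groups, but to our knowledge no further examples have appeared.

The complexes $K_1$ and $K_4$ admit no triple flip, and the characteristic classes that enter Kramer's classification have not been computed for any $K_i$. Thus the known examples could represent up to three different manifolds. The question of whether they do is left open in~\cite[Remark~1.2]{Gai22}. We answer it, and we also raise the lower bound $N_0$.

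\begin{theorem}\label{theorem_main}
\textnormal{(1)} The combinatorial manifolds $K_1$, $K_2$, $K_3$, and $K_4$ are PL homeomorphic. Hence all the triangulations constructed in~\cite{Gai22} represent a single PL manifold~$M$.

\textnormal{(2)} The complexes $K_1$, $K_4$, and $K_S$ belong to an explicit family of $(2^{13}+2)^{27}$ different triangulations of $M$ on one set of $27$ vertices.

\textnormal{(3)} The number of pairwise non-isomorphic $27$-vertex combinatorial triangulations of $M$ is greater than
$$
N_0+8.5\cdot10^{100}>1.315\cdot10^{103}.
$$
\end{theorem}

The main observation is that the difference between $K_1$ and $K_2$ splits into $27$ independent pieces, one for each subgroup of order $13$ in $G$. The same holds for $K_3$ and $K_4$. Each piece is a closed chain of replacements of one ball by another, in which every replacement needs a simplex that only the preceding one creates. So none of them can be made first. We call such a chain a \textit{necklace}, and we show that all its replacements can be made together.

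\begin{remark}
Gaifullin conjectured that each $K_i$ is PL homeomorphic to $\OP^2$. We do not prove this. Theorem~\ref{theorem_main} shows that the conjecture holds for all four complexes as soon as it holds for one of them.
\end{remark}

We use the tables of~\cite{Gai22} and several of its computer-assisted results, all recalled in Section~\ref{section_prelim}. The additional finite checks are written out and can be done by hand.

The paper is organized as follows. In Section~\ref{section_moves} we define necklace moves and prove that they preserve the PL type. In Section~\ref{section_two} we construct two necklaces. In Section~\ref{section_family} we find them in $K_1$ and $K_3$ and prove assertions~(1) and~(2) of Theorem~\ref{theorem_main}. Assertion~(3) is proved in Section~\ref{section_count}.

\section{Triangulations with symmetry group $\rC_3^3\rtimes\rC_{13}$}\label{section_prelim}

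Throughout the paper $V$ is a $27$-element set. \textit{Facets} are $16$-simplices, \textit{ridges} are $15$-simplices, and a face is \textit{small} if it has at most $9$ vertices. Balls are PL balls, of dimension $16$ unless stated otherwise. A \textit{minimal triangulation} is a combinatorial $16$-manifold on the vertex set $V$ that is not homeomorphic to $S^{16}$. Its cohomology ring with coefficients in $\F_2$ is $\F_2[x]/(x^3)$ with $\deg x=8$, see~\cite{BrKu87}.

\begin{theorem}[Arnoux and Marin~{\cite[\S20]{ArMa91}}]\label{theorem_AM}
Let $L$ be a simplicial complex on $V$ such that $H^*(L;\F_2)$ contains a subring $\F_2[x]/(x^3)$ with $\deg x=8$. Then $L$ satisfies complementarity: of any two complementary subsets of $V$, exactly one belongs to $L$.
\end{theorem}

We usually specify a simplex by its complement. For $C\subset V$ and vertices $u,v,\ldots$ outside $C$, we put
$$
\co{C,u,v,\ldots}=V\setminus\bigl(C\cup\{u,v,\ldots\}\bigr).
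$$

As in~\cite{Gai22}, take $V=\F_{27}=\F_3(\alpha)$, where $\alpha^3=\alpha+1$. For $0\le k\le12$, give $\alpha^k$ the number $k+1$ and $-\alpha^k$ the number $k+14$. Give $0$ the number $27$. The group $G$ consists of the maps
$$
(z,k)\colon v\mapsto\alpha^k(v-z),\qquad z\in V,\ k\in\Z/13\Z.
$$
In this notation we refer to $z$ by its number, so that $(27,k)$ is multiplication by $\alpha^k$. The group acts freely on the $17$-element subsets of $V$ and simply transitively on the $2$-element subsets.

Three $8$-simplices $\Delta_1,\Delta_2,\Delta_3$ of a minimal triangulation form a \textit{distinguished triple} if their links are $\partial\Delta_2$, $\partial\Delta_3$, $\partial\Delta_1$, respectively. They partition $V$, and any one of them determines the other two. The \textit{triple flip} replaces the \textit{distinguished subcomplex} $J$ by $\widetilde J$, where
$$
J=\bigcup_{i\in\Z/3\Z}\Delta_i*\partial\Delta_{i+1},\qquad
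\widetilde J=\bigcup_{i\in\Z/3\Z}\partial\Delta_i*\Delta_{i+1}.
$$
The result is a PL homeomorphic minimal triangulation~\cite[Lemma~1]{BrKu92}.

We need the following facts from~\cite{Gai22}.

\begin{itemize}
\item[(G1)] The $G$-orbits of facets of $K_1,\ldots,K_4$ are listed in Tables~A.1--A.10 of~\cite{Gai22}. They are grouped by the set of indices $i$ for which the orbit lies in $K_i$:
$$
\begin{array}{c|cccccccccc}
\text{indices}&1234&123&12&1&234&23&2&34&3&4\\ \hline
\text{orbits}&112&89&23&62&37&21&4&22&5&115
\end{array}
$$
We denote the corresponding sets of facets by $\Omega_{1234},\Omega_{123},\ldots,\Omega_4$.

\item[(G2)] A $G$-invariant minimal triangulation other than $K_1,\ldots,K_4$ shares at most $12$ orbits of facets with each $K_i$ (Theorem~2.2 and Table~2.1).

\item[(G3)] The sets
\begin{gather*}
\Delta_1=\{1,2,5,6,9,10,11,16,25\},\quad\Delta_2=\{3,4,7,8,12,13,14,15,17\},\\
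\Delta_3=\{18,19,20,21,22,23,24,26,27\}
\end{gather*}
form a distinguished triple of $K_2$. From now on $J$ and $\widetilde J$ refer to this triple. The facets of the $351$ complexes $gJ$ partition $\Omega_{12}\cup\Omega_2$, and those of the complexes $g\widetilde J$ partition $\Omega_3\cup\Omega_{34}$. The complex $K_S$ is obtained from $K_2$ by flipping $gJ$ for all $g\in S$ (Theorem~7.5 and Proposition~8.2).

\item[(G4)] If $\sigma$ is a facet of some $gJ$ or $g\widetilde J$, then there is exactly one $v\notin\sigma$ such that all $18$ facets of the simplex $\sigma\cup\{v\}$ lie in $K_2\cup K_3$ (Proposition~8.5).

\item[(G5)] Let $K_{2,3}$ be the complex generated by the common facets of $K_2$ and $K_3$. Exactly $277800$ of its ridges contain the edge $\{1,2\}$. This is the sum of the entries of Table~8.1.
\end{itemize}

Facts~(G4) and~(G5) are used only in Section~\ref{section_count}.

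\section{Necklace moves}\label{section_moves}

We use two standard facts, see~\cite[Chapter~3]{RoSa72}. The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball. Two PL $n$-balls glued along an $(n-1)$-ball in their boundaries form a PL $n$-ball.

For pure $16$-dimensional complexes $F\subset P$, let $P-F$ be the complex generated by the facets of $P$ that are not in $F$.

\begin{defin}
A \textit{necklace} consists of simplicial balls $P_i$, $P_i'$, $F_i$ with vertices in $V$, indexed by $i\in\Z/m\Z$ with $m\ge3$, such that
$$
\partial P_i=\partial P_i',\qquad F_i\subset P_i'\cap P_{i+1}.
$$
We put $B_i=P_i-F_{i-1}$ and $B_i'=P_i'-F_i$, and we require the following.
\begin{itemize}
\item[(N1)] No facet belongs to two of the complexes $B_i$.
\item[(N2)] Let $Q$ be a common ridge of $F_{i-1}$ and $B_i$. Then there is $j\in\{i-2,i-1\}$ such that $Q\in B_j$, and $Q\in F_l\cap\partial P_l$ for $j\le l<i$.
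\item[(N3)] The complexes $B_1$ and $B_1'$ are balls, the common ridges of $B_1$ and $F_0$ generate a $15$-ball, and $F_0$ and $F_1$ have no common ridge.
\item[(N4)] Every small face is an interior face of as many balls $P_i$ as balls $P_i'$.
\end{itemize}
The facets of the $B_i$ are the \textit{old} facets of the necklace, and those of the $B_i'$ are its \textit{new} facets.
\end{defin}

\begin{theorem}\label{theorem_move}
Suppose that a minimal triangulation $K$ contains all the old facets of a necklace. Then replacing them by the new facets gives a minimal triangulation that is PL homeomorphic to $K$.
\end{theorem}

The intermediate stages of the proof are not simplicial complexes, so we work in a wider class. Take finitely many $16$-simplices, and label the vertices of each by $17$ different elements of $V$. Pair off some ridges that carry the same set of labels, and glue each pair by the label-preserving map. We call the result a \textit{labelled complex}. Every simplex embeds in it, but different faces may have the same set of labels. A combinatorial $16$-manifold with vertices in $V$, possibly with boundary, is recovered from its facets in this way, since the links of its faces are spheres or balls.

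A labelled ball $P$ \textit{occurs} in a labelled complex $N$ if its facets are distinct facets of $N$ and all its pairings are pairings of $N$. In this case $N$ is obtained by attaching $P$ to a subcomplex along a label-preserving map defined on $\partial P$. This map need not be injective.

Let $P'$ be a labelled ball with $\partial P'=\partial P$. We can \textit{replace} $P$ by $P'$, letting each boundary ridge of $P'$ inherit the pairing of the corresponding ridge of $P$. The identity of $\partial P$ extends to a PL homeomorphism $P\to P'$, so the PL type of $N$ does not change. The interior faces of $P$ disappear, those of $P'$ appear, and all other faces remain.

The idea of the proof is to borrow a copy of $F_0$, go once around the necklace, and return the copy. The first and last steps are versions of the $0$--$2$ and $2$--$0$ moves used in low dimensions, see for instance~\cite{SpTo25}.

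\begin{proof}[Proof of Theorem~\ref{theorem_move}]
\textsl{Step 1. Inserting two copies of $F_0$.} Let $D\subset\partial F_0$ be the $15$-ball from~(N3), and let $D'$ be the complementary ball in $\partial F_0$. Attach $F_0$ to $B_1$ along $D$. Then attach a second copy $\overline F$ of $F_0$ to the first along $D'$. We get a labelled ball with the same boundary as $B_1$, the role of $D\subset\partial B_1$ now being played by $D\subset\partial\overline F$. Replace $B_1\subset K$ by this ball. Now $P_1=B_1\cup F_0$ occurs in the complex.

\smallskip
\textsl{Step 2. Going around the necklace.} We replace $P_i$ by $P_i'$ for $i=1,\ldots,m$ in turn. We must check that, for $2\le i\le m$, the ball $P_i$ occurs when its turn comes.

The ball $F_{i-1}$ has just been inserted as part of $P_{i-1}'$. By~(N1), the facets of $B_i$ and the pairings among them are still as in $K$. It remains to consider a ridge $Q$ shared by $F_{i-1}$ and a facet $\sigma\in B_i$. Take $j$ as in~(N2). Since $F_0$ and $F_1$ have no common ridge, we have $j\ge1$, and $Q\notin D$ if $j=1$.

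In $K$, the facet $\sigma$ is paired along $Q$ with the facet of $B_j$ that contains $Q$. Step~1 does not affect this pairing. For $j\le l<i$, the ridge $Q$ lies in $\partial P_l$, and the only facet of $P_l'$ containing it belongs to $F_l$. So the $l$th replacement passes the pairing on to $F_l$. Hence $\sigma$ ends up paired with $F_{i-1}$ along $Q$, as required.

The same argument applies with $i=m+1$ to the ridges of $D$, except that Step~1 has substituted a facet of $\overline F$ for $\sigma$. So after the $m$th replacement, the new copy $F_m\subset P_m'$ of $F_0$ is paired with $\overline F$ along all ridges of $D$.

\smallskip
\textsl{Step 3. Removing two copies of $F_0$.} The ridges of $D'$ lie in $\partial P_1=\partial P_1'$ and not in $F_1$. Hence $D'\subset\partial B_1'$. The first replacement pairs $\overline F$ with $B_1'$ along $D'$, and the later replacements remove no facet of $\overline F$ or $B_1'$. So the labelled ball
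$$
B_1'\cup_{D'}\overline F\cup_D F_m
$$
occurs in the complex. It has the same boundary as $B_1'$, and we replace it by $B_1'$.

We have obtained a labelled complex $N$ that is PL homeomorphic to $K$. Its facets are those of $K$, with the old facets replaced by the new ones.

\smallskip
\textsl{Step 4. The complex $N$ is simplicial.} Step~1 adds one copy of each interior face of $D$ and of $D'$, and two copies of each interior face of $F_0$. Step~3 removes the same numbers of copies. By~(N4), Step~2 does not change the number of copies of any small face. So every nonempty subset of $V$ with at most $9$ elements labels exactly one face of $N$, as it does in $K$ by complementarity.

Let $L$ be the simplicial complex formed by the sets of labels of the faces of $N$. The natural map $\pi\colon N\to L$ is surjective on faces and is an isomorphism of $8$-skeleta. Therefore an $8$-cocycle representing the generator of $H^8(N;\F_2)$ is also a cocycle on $L$. The square of its class is nonzero in $L$, because its pullback is nonzero. By Theorem~\ref{theorem_AM}, $L$ has $2^{26}-1$ nonempty faces, and so does $K$.

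On the other hand, $N$ satisfies the Dehn--Sommerville equations for manifolds~\cite{Kle64},
$$
h_{17-k}-h_k=(-1)^k\binom{17}{k}\bigl(\chi(N)-2\bigr).
$$
Indeed, their derivation uses only that all cells are simplices and that $\sum_{\tau\supseteq\sigma}(-1)^{\dim\tau}=1$ for each nonempty face $\sigma$. Both statements hold in $N$. These equations determine all face numbers from $f_0,\ldots,f_7$ and $\chi$. So $N$ has as many faces as $K$, and hence as many as $L$. Thus $\pi$ is an isomorphism, and $L$ is the required triangulation.
\end{proof}

\section{Two necklaces}\label{section_two}

In this section we take $V=(\Z/26\Z)\cup\{o\}$. Translations and reflections of $\Z/26\Z$ are understood to fix $o$. For a set or complex $\tau$, we write $\tau+d$ for its translate by $d$. We write $[a,b]$ for the cyclic interval $\{a,a+1,\ldots,b\}$.

Our balls come from the following construction. Let $E$ and $Y$ be disjoint simplices. A maximal simplex of the sphere $\partial E*\partial Y$ is specified by the pair $(u,j)\in E\times Y$ of omitted vertices. Let $\Lambda_j\subsetneq E$, $j\in Y$, be sets that are totally ordered by inclusion and not all empty. The simplices $(u,j)$ with $u\in\Lambda_j$ generate a complex, which we call a \textit{staircase}.

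A staircase is a ball. Indeed, for suitable orders on $E$ and $Y$ its pairs form an order ideal in $E\times Y$, and the lexicographic order is then a shelling. A face that omits $U\subseteq E$ and $Y'\subseteq Y$ is interior if and only if $U\subseteq\Lambda_j$ for all $j\in Y'$.

For both necklaces, condition~(N1) will follow from Lemma~\ref{lem_lookup}. Here we check the remaining conditions.

\subsection{The first necklace}\label{sub_X}
Put
$$
I=[23,3],\qquad E=[5,11]\cup[15,21],\qquad Y=\{4,13,22,o\}.
$$
The facets of the $16$-sphere $\partial E*\partial Y*\partial\{12,14\}$ are $\co{I,u,j,k}$, where $u\in E$, $j\in Y$, and $k\in\{12,14\}$. Let $P_1$ consist of those with $u\in\Lambda_{jk}$, see Table~\ref{table_X}, and let $P_1'$ consist of the others.

\begin{table}[ht]
\caption{The ball $P_1$ of the first necklace}\label{table_X}
\begin{tabular}{|c|c|l|l|}
\hline
$k$&$j$&$\Lambda_{jk}$&Small interior face\\ \hline
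$14$&$4$&$[15,21]\cup\{5,6\}$&$(I\cup\{o,12\})+10$\\
$14$&$o$&$[15,21]\cup\{5\}$&$(I\cup\{22,12\})+10$\\
$14$&$13$&$[15,21]$&$(I\cup\{4,14\})+8$\\
$14$&$22$&$[15,19]\cup\{21\}$&$(I\cup\{4,12\})+8$\\ \hline
$12$&$4$&$[15,21]\cup\{6\}$&$\xi+10$\\
$12$&$13$&$[15,21]$&$(I\cup\{o,14\})+8$\\
$12$&$o$&$[15,20]$&$(I\cup\{13,14\})+8$\\
$12$&$22$&$[15,19]$&$(I\cup\{13,12\})+8$\\ \hline
\end{tabular}
\end{table}

Next, put
$$
\xi=\{21,23,24,25,0,1,3,12,o\},\qquad\eta=\co{I,21,22,12}.
$$
Let $P_2$ consist of $\eta$ and the facets $\co{\xi,u}$ with $u\in[13,20]\cup\{2\}$. Let $P_2'$ consist of $\eta$ and the facets $\co{\xi,u}$ with $u\in[4,11]\cup\{22\}$. Let $F_1$ consist of $\eta$ and $\co{\xi,2}$, and let $F_2$ consist of $\eta$ and $\co{\xi,22}$.

Take $m=26$. Define the remaining balls by the rule that increasing the index by $2$ translates everything by $-2$. We have $\co{\xi,2}=\co{I,21,o,12}$, so $F_1\subset P_1'$. The facets of $F_0=F_2+2$ are $\co{I,5,4,14}$ and $\co{I,5,o,14}$, so $F_0\subset P_1$.

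The complexes $P_1$ and $B_1$ are balls. Indeed, each is the union of a cone with apex $12$ over a staircase and a cone with apex $14$ over a smaller staircase. The reflection $t\mapsto-t$ takes $P_1$ to $P_1'$ and $F_0$ to $F_1$, so $P_1'$ and $B_1'$ are balls too. The complexes $P_2$ and $P_2'$ are two complementary balls in the boundary of the $17$-simplex $\co\xi$, each with $\eta$ attached along the same boundary ridge $\co{\xi,2,22}$. They are interchanged by the reflection $t\mapsto24-t$.

\textsl{Condition~(N2).} The common ridges of $F_1$ and $B_2$ are $\co{I,21,o,12,r}$ with $r\in[13,20]$. The common ridges of $F_2$ and $B_3$ are
$$
\co{\xi,22,r},\ \ r\in[13,19],\qquad\text{and}\qquad\co{I,21,22,12,r},\ \ r\in[13,19]\cup\{4\}.
$$
The ridges $\co{\xi,22,r}$ lie in $\partial P_2$ and in the facets $\co{\xi,r}$ of $B_2$. By Table~\ref{table_X}, every ridge of the other two series lies in a facet of $F_1$ and in a facet of $B_1$, and hence in $\partial P_1$. The ridges of the last series also lie in $\partial P_2$, since $\eta$ is the only facet of $P_2$ that contains $o$.

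\textsl{Condition~(N3).} The common ridges of $F_0$ and $B_1$ are obtained by deleting a vertex of $[15,21]\cup\{6\}$ from $\co{I,5,4,14}$, or a vertex of $[15,21]$ from $\co{I,5,o,14}$. They form a staircase in $\partial F_0$. A facet of $F_0$ and a facet of $F_1$ differ in both $u$ and $k$, so they have no common ridge.

\textsl{Condition~(N4).} The sphere $P_1\cup P_1'$ has $20$ vertices, so a small face omits at least $11$ of them. The sets $\Lambda_{j,14}$ have sizes $9,8,7,6$, and the sets $\Lambda_{j,12}\subseteq\Lambda_{j,14}$ have sizes $8,7,6,5$. Hence $P_1$ has exactly eight small interior faces, one for each row of Table~\ref{table_X}. The face for the row $(k,j)$ omits $\Lambda_{jk}$, the vertex $j$ and those listed above it with the same $k$, and the set $\{k,14\}$. These faces are given in the last column.

The only small interior face of $P_2$ is $[4,11]\cup\{22\}=(I\cup\{22,14\})+8$. So the small interior faces of all the $P_i$ are the even translates of the nine sets $I\cup\{j,k\}$ and $\xi$, each translate taken once. This family is invariant under both reflections above, which gives~(N4).

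\smallskip
We denote by $X$ and $X'$ the sets of old and new facets of this necklace. Each consists of the even translates of $54+8=62$ facets.

\subsection{The second necklace}\label{sub_Z}
Each row of Table~\ref{table_Z} gives a partition
$$
V=C_i\sqcup\{a_i,b_i,c_i\}\sqcup E_i,\qquad E_i=\{p_i,q_i\}\sqcup R_i\sqcup R_i',
$$
with $|C_i|=8$ and $|R_i|=|R_i'|=7$. Take $m=65$. Extend the table by the rule that increasing the index by $5$ translates everything by $-4$.

\begin{table}[ht]
\caption{The second necklace}\label{table_Z}
\small
\begin{tabular}{|c|l|l|l|l|l|}
\hline
$i$&$C_i$&$a_i,b_i,c_i$&$p_i,q_i$&$R_i$&$R_i'$\\ \hline
$1$&$[23,3],10$&$22,13,o$&$6,21$&$4,12,[14,18]$&$5,7,8,9,11,19,20$\\
$2$&$21,[23,25],1,3,10,o$&$0,19,9$&$2,22$&$[12,18]$&$[4,8],11,20$\\
$3$&$[21,25],1,9,10$&$o,11,20$&$3,18$&$0,[13,17],19$&$2,[4,8],12$\\
$4$&$18,[20,24],1,10$&$25,12,2$&$9,19$&$0,11,[13,15],17,o$&$[3,8],16$\\
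$5$&$[18,24],2$&$10,8,6$&$1,25$&$0,[11,15],17$&$3,4,5,7,9,16,o$\\ \hline
\end{tabular}
\end{table}

The facets of the sphere $\partial E_i*\partial\{a_i,b_i,c_i\}$ are $\co{C_i,j,u}$, where $j\in\{a_i,b_i,c_i\}$ and $u\in E_i$. Let $P_i$ be the staircase with
$$
\Lambda_{a_i}=R_i\cup\{p_i,q_i\},\qquad\Lambda_{b_i}=R_i\cup\{q_i\},\qquad\Lambda_{c_i}=R_i.
$$
Let $P_i'$ be the complementary staircase, and let $F_i$ be the single facet $\co{C_i,c_i,q_i}$. From the table one reads off that
\begin{gather}
C_i\cup\{c_i,q_i\}=C_{i+1}\cup\{a_{i+1},p_{i+1}\},\label{eq_F}\\
R_{i+1}\cup\{q_{i+1}\}\subset R_i\cup\{a_i,b_i\}.\label{eq_R}
\end{gather}
By~\eqref{eq_F}, we have $F_i\subset P_i'\cap P_{i+1}$.

\textsl{Condition~(N2).} The common ridges of $F_i$ and $B_{i+1}$ are $\co{C_i,c_i,q_i,r}$ with $r\in R_{i+1}\cup\{q_{i+1}\}$. By~\eqref{eq_R}, such a ridge lies in a facet of $B_i$. This facet is $\co{C_i,c_i,r}$ if $r\in R_i$, and $\co{C_i,r,q_i}$ if $r\in\{a_i,b_i\}$. Hence the ridge also lies in $\partial P_i$.

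\textsl{Condition~(N3).} The complexes $B_1$ and $B_1'$ are staircases. The common ridges of $B_1$ and $F_0$ are eight ridges of one simplex, so they generate a ball. The facets $F_0$ and $F_1$ differ in both $j$ and $u$.

\textsl{Condition~(N4).} The sphere $P_i\cup P_i'$ has $19$ vertices, and both staircases have steps of sizes $9,8,7$. So the small interior faces of $P_i$ and of $P_i'$ are, respectively,
\begin{align*}
\mu_{3i-2}&=R_i'\cup\{b_i,c_i\},&\mu_{3i-1}&=R_i'\cup\{p_i,c_i\},&\mu_{3i}&=R_i'\cup\{p_i,q_i\},\\
\mu'_{3i-2}&=R_i\cup\{p_i,q_i\},&\mu'_{3i-1}&=R_i\cup\{a_i,q_i\},&\mu'_{3i}&=R_i\cup\{a_i,b_i\}.
\end{align*}
The table shows that $\mu_n'=\mu_{n+5}+10$ for $n=1,\ldots,15$. As $-4$ generates the group of even translations, (N4) follows.

\smallskip
We denote by $Z$ and $Z'$ the sets of old and new facets of this necklace. Each consists of the even translates of $5\cdot23=115$ facets.

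\section{A family of triangulations joining $K_1$ to $K_4$}\label{section_family}

Identify $(\Z/26\Z)\cup\{o\}$ with $\F_{27}$ by sending $o$ to the vertex number $7$ and the residues to the following vertices:
$$
\begin{array}{c|ccccccccccccc}
\text{residue}&0&1&2&3&4&5&6&7&8&9&10&11&12\\
\text{vertex}&26&23&15&27&18&1&13&6&10&2&14&21&8\\ \hline
\text{residue}&13&14&15&16&17&18&19&20&21&22&23&24&25\\
\text{vertex}&11&20&4&12&19&22&17&9&5&3&16&25&24
\end{array}
$$
Translation by $2$ becomes the element $(23,4)$ of $G$. So the even translations form the stabilizer $G_o\cong\rC_{13}$ of $o$. In this section sets are written in terms of residues, unless stated otherwise.

\begin{lem}\label{lem_lookup}
The $62$ facets of $B_1,B_2$ in the first necklace represent each $G$-orbit in $\Omega_1$ exactly once. The $115$ facets of $B_1,\ldots,B_5$ in the second necklace represent each $G$-orbit in $\Omega_{123}\cup\Omega_{23}\cup\Omega_3$ exactly once.
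\end{lem}

\begin{proof}
For each of these facets, Appendix~\ref{section_appendix} gives an element of $G$ that takes it to a representative printed in~\cite{Gai22}. The facets of the first necklace go bijectively to the entries of Table~A.4 there. Those of the second go bijectively to the entries of Tables~A.2, A.6, and~A.9.

For example, the facet $\co{I,21,13,14}$ omits the vertices numbered $5$, $11$, $15$, $16$, $20$, $23,\ldots,27$. The element $(11,10)$ takes this set to $\{2,3,8,21,\ldots,27\}$. This gives the entry $100111101111111111110000000$ of Table~A.4.
\end{proof}

Since $G$ acts freely on facets, the lemma implies~(N1) for both necklaces. It also shows that the $27$ sets $gX$, where $g$ runs over $G/G_o$, partition $\Omega_1$. Likewise, the $27$ sets $gZ$ partition $\Omega_{123}\cup\Omega_{23}\cup\Omega_3$.

\begin{propos}\label{propos_homeo}
The $27$ necklace moves $gX\rightsquigarrow gX'$ take $K_1$ to $K_2$. The $27$ necklace moves $gZ\rightsquigarrow gZ'$ take $K_3$ to $K_4$.
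\end{propos}

\begin{proof}
The sets $gX$ are disjoint, so by Theorem~\ref{theorem_move} the moves can be applied to $K_1$ one after another. The result is a $G$-invariant minimal triangulation that contains $\Omega_{1234}\cup\Omega_{123}\cup\Omega_{12}$. By~(G1) and~(G2), it is $K_1$ or $K_2$. The facets
$$
\co{I,15,13,14}\in X,\qquad\co{I,8,4,14}+8\in X'
$$
have union $V$. By complementarity they cannot both belong to $K_1$. So the result is $K_2$.

In the same way, the second series of moves takes $K_3$ to a $G$-invariant minimal triangulation that contains $\Omega_{1234}\cup\Omega_{234}\cup\Omega_{34}$. This is $K_3$ or $K_4$. It is not $K_3$, because the facets $\co{C_1,22,12}\in Z$ and $\co{C_2,9,4}+10\in Z'$ have union $V$.
\end{proof}

The complexes $K_2$ and $K_3$ are related by triple flips. So Proposition~\ref{propos_homeo} and Theorem~\ref{theorem_move} prove assertion~(1) of Theorem~\ref{theorem_main}. Counting facets, we also see that the sets $gX'$ partition $\Omega_{234}\cup\Omega_{23}\cup\Omega_2$ and that the sets $gZ'$ partition $\Omega_4$.

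We next show that the moves belonging to different cosets of $G_o$ are independent. The element $(27,5)$ takes the triple in~(G3) to
\begin{gather*}
\Delta_1^o=\{5,7,8,9,11,13,19,22,o\},\qquad\Delta_2^o=\{6,12,20,21\}\cup[14,18],\\
\Delta_3^o=[23,4]\cup\{10\}.
\end{gather*}
Let $W$ be the set of facets of the $13$ even translates of the corresponding distinguished subcomplex. Let $W'$ be the set of facets that replace them under the triple flips. Put
$$
\CB_o=X\cup X'\cup W\cup W'\cup Z\cup Z'.
$$
This set is $G_o$-invariant. So for every vertex $w=g(o)$ we have a well-defined \textit{block} $\CB_w=g\CB_o$.

\begin{lem}\label{lem_blocks}
The $27$ blocks are pairwise disjoint.
\end{lem}

\begin{proof}
We must show that $\CB_o$ meets each $G$-orbit in at most one $G_o$-orbit. This holds for each of its six constituents separately. A $G$-orbit meets two constituents only in the following cases: the $4$ orbits in $\Omega_2$ meet $X'$ and $W$, the $21$ orbits in $\Omega_{23}$ meet $X'$ and $Z$, and the $5$ orbits in $\Omega_3$ meet $W'$ and $Z$. So it suffices to exhibit $4$, $21$, and $5$ facets, inequivalent under $G_o$, in $X'\cap W$, $X'\cap Z$, and $W'\cap Z$, respectively.

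The set $X'\cap W$ contains
\begin{align*}
\co{\Delta_3^o,12}&=\co{I,10,4,12},&\co{\Delta_2^o,19}&=\co{I,20,22,14}-8,\\
\co{\Delta_3^o,14}&=\co{I,10,4,14},&\co{\Delta_1^o,10}&=\co{\xi,9}+10.
\end{align*}
The sets $X'\cap Z$ and $W'\cap Z$ contain the facets $\co{C_i,j,u}$ for the following pairs $(j;u)$:
$$
\begin{array}{c|l|l}
i&X'\cap Z&W'\cap Z\\ \hline
1&(22;12,14,21),\ (13;12,14),\ (o;12,14)&(22;4),\ (13;4),\ (o;4)\\
2&(0;12,22),\ (19;22)&(9;12)\\
3&(o;0,19),\ (11;0),\ (20;0,19)&\\
4&(25;0,19)&(12;0)\\
5&(10;25),\ (8;17,25),\ (6;17)&
\end{array}
$$
Indeed, after translation by $0$, $2$, $4$, or $6$, each facet in the middle column becomes a facet of $B_1'$ or $B_2'$ of the first necklace. The facets in the last column are $\co{\Delta_3^o,j}$ for $j=22,13,o$, then $\co{\Delta_1^o,20}-10$, and $\co{\Delta_2^o,4}+6$.
\end{proof}

A \textit{state} $s$ assigns to each vertex $w$ one of $2^{13}+2$ values: the sign $-$, the sign $+$, or a subset of the $13$ subcomplexes $gJ$ whose facets lie in $\CB_w$. Let $K(s)$ be the complex whose facets are $\Omega_{1234}$ together with the following facets of each block $\CB_w$:
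\begin{itemize}
\item those of $K_1$, if $s(w)$ is $-$;
\item those of $K_2$ with the subcomplexes in $s(w)$ flipped, if $s(w)$ is a subset;
\item those of $K_4$, if $s(w)$ is $+$.
\end{itemize}

\begin{proof}[Proof of assertion~(2) of Theorem~\ref{theorem_main}]
By Proposition~\ref{propos_homeo} and Lemma~\ref{lem_blocks}, the first necklace move in $\CB_w$ changes $s(w)$ from $-$ to $\varnothing$. Triple flips then lead to any subset, and the second necklace move changes the full subset to $+$. None of these moves affects another block. So every $K(s)$ is obtained from $K_1$ by such moves, and it is a minimal triangulation of $M$. Different states give different sets of facets. The states without signs give exactly the complexes $K_S$.
\end{proof}

\section{Counting isomorphism classes}\label{section_count}

We show that, for most states $s$ with exactly one sign, all isomorphisms from $K(s)$ to complexes with at most one sign belong to $G$. In this section we return to the vertex numbers $1,\ldots,27$.

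Let $T$ be the unordered partition $\{\Delta_1,\Delta_2,\Delta_3\}$ from~(G3), and let $\CT$ be its $G$-orbit, which has $351$ elements. For a permutation $f$ of $V$, put
$$
n(f)=\bigl|\{T'\in\CT\colon fT'\in\CT\}\bigr|.
$$
This number depends only on the double coset $GfG$.

The \textit{intersection matrix} of two partitions in $\CT$ records the sizes of the intersections of their parts. It is defined up to permutations of rows and of columns. Here are the matrices $\bigl(|g\Delta_i\cap\Delta_j|\bigr)$ for six elements $g$:
\begin{equation}\label{eq_matrices}
\begin{array}{cccccc}
(27,1)&(27,2)&(27,4)&(18,0)&(2,2)&(2,12)\\[3pt]
\sm{4&4&1\\4&4&1\\1&1&7}&\sm{1&7&1\\7&1&1\\1&1&7}&\sm{7&1&1\\1&5&3\\1&3&5}&
\sm{7&1&1\\1&3&5\\1&5&3}&\sm{3&1&5\\1&7&1\\5&1&3}&\sm{1&2&6\\7&1&1\\1&6&2}
\end{array}
\end{equation}
We denote the last element by $h$. It fixes the vertex $19$, and its two other cycles are
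$$
(1\ 22\ 6\ 21\ 12\ 25\ 20\ 8\ 11\ 4\ 13\ 24\ 15),\qquad(2\ 27\ 14\ 16\ 17\ 9\ 18\ 23\ 3\ 10\ 26\ 7\ 5).
$$

\begin{lem}\label{lem_pairs}
The only pairs in $\CT$ with the same intersection matrix as $\{T,hT\}$ are the pairs $\{gT,ghT\}$, $g\in G$.
\end{lem}

\begin{proof}
Call parts $\rho$ and $\rho'$ of two partitions in $\CT$ \textit{adjacent} if $|\rho\cap\rho'|=7$ and the other entries in the corresponding row and column of the matrix equal $1$. In this case the ridge $\co{\rho\cup\rho'}$ lies in a facet of each of the two corresponding distinguished subcomplexes of $K_2$. These two facets determine $\rho$ and $\rho'$.

We count the ridges of this kind. The complex $K_2$ has $351\cdot286\cdot17/2=351\cdot2431$ ridges. A ridge has $120$ edges and $G$ is simply transitive on edges, so by~(G5) the complex $K_{2,3}$ has $351\cdot2315$ ridges. Hence $351\cdot116$ ridges of $K_2$ have both their facets in distinguished subcomplexes. Of these, $351\cdot3\binom92=351\cdot108$ are interior to a single join $g(\Delta_i*\partial\Delta_{i+1})$. So there are at most $351\cdot8$ unordered pairs of adjacent parts.

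The six elements in~\eqref{eq_matrices} and their inverses are twelve different elements of $G$. So they give six different orbits of unordered pairs of partitions, each of length $351$. The six matrices show eight adjacencies in total. Hence there are no others, and the lemma follows.
\end{proof}

Put $c(v)=i$ for $v\in\Delta_i$. Along the two long cycles of $h$, the values of $c$ form the cyclic words
\begin{equation}\label{eq_words}
1313213212232,\qquad1321213321321,
\end{equation}
and $c(19)=3$. Among the $27$ words $c(v)c(hv)c(h^2v)$, the word $321$ occurs six times, $132$ and $213$ occur four times each, and $212$ occurs twice. No other word is repeated. So the permutations of $V$ that preserve the word of every vertex form a group $H$ of order $6!\,4!\,4!\,2!=829440$.

\begin{lem}\label{lem_rigid}
If $n(f)>216$, then $f\in GHG$. If $n(f)>297$, then $f\in G$.
\end{lem}

\begin{proof}
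The pairs in Lemma~\ref{lem_pairs} are the edges of a graph on $\CT$ that consists of $27$ cycles of length $13$. If $f$ maps a path of this graph into $\CT$, then the image is again a path.

Suppose that $n(f)>27\cdot8$. Then $f$ maps at least nine vertices of some cycle into $\CT$, and three of them are consecutive. After multiplying $f$ on both sides by elements of $G$, we may assume that it maps the path $T,h^{-1}T,h^{-2}T$ to itself. The parts of $h^{-l}T$ are the level sets of $v\mapsto c(h^lv)$.

In the middle partition, part $1$ is the only one that meets a part of $T$ in seven points. Part $2$ is the only one that meets a part of $h^{-2}T$ in seven points. The parts of the outer partitions are then distinguished by the intersection numbers $1$, $2$, and $6$. If $f$ reversed the path, it would therefore take a vertex with the word $abc$ to a vertex with the word $\bar c\bar b\bar a$, where the bar interchanges $1$ and $2$. This is impossible, since $313$ occurs in~\eqref{eq_words} and $323$ does not. So $f$ preserves the three partitions and all their parts, that is, $f\in H$.

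Suppose now that $n(f)>27\cdot11$. Then we may assume in the same way that $f$ maps the path $T,h^{-1}T,\ldots,h^{-11}T$ to itself. By the argument above, $f$ keeps the direction of the path and preserves all the parts. So it preserves the word $c(v)c(hv)\cdots c(h^{11}v)$ of every vertex $v$.

These $27$ words are different. Only the word of the vertex $19$ is constant. The words from the second cycle contain $11$ or $33$, and those from the first cycle do not. Within one cycle, twelve letters determine the thirteenth, and a nonconstant cyclic word of prime length has distinct rotations. Hence $f$ is the identity.
\end{proof}

A \textit{cube} is a set of all states in which the positions and values of the signs are prescribed. The states without signs form one cube of size $2^{351}$. The states with exactly one sign form $54$ cubes of size $2^{338}$.

\begin{lem}\label{lem_cubes}
For any permutation $f$ and any two cubes, at most $2^{n(f)}$ states $s$ of the first cube satisfy $fK(s)=K(s')$ for some state $s'$ of the second.
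\end{lem}

\begin{proof}
Let $s$ and $t$ be two such states, with images $s'$ and $t'$. Suppose that $s$ and $t$ differ at the triple flip with partition $T'$. It suffices to show that $fT'\in\CT$.

Let $\rho$ be a part of $T'$. Each of the $18$ facets $\co{\rho,v}$ lies in exactly one of $K(s)$ and $K(t)$. So each facet $\co{f\rho,v}$ lies in exactly one of $K(s')$ and $K(t')$. In particular, all these facets lie in $K_2\cup K_3$.

Choose one of them. It belongs to $gJ$ or $g\widetilde J$ for some $g$ at which $s'$ and $t'$ differ. By~(G4), $f\rho$ is a part of $gT$. Thus $fT'$ and $gT$ come from distinguished triples of $K(s')$ with a common member, and so $fT'=gT$.
\end{proof}

\begin{proof}[Proof of assertion~(3) of Theorem~\ref{theorem_main}]
Call a state $s$ with exactly one sign \textit{bad} if $fK(s)=K(s')$ for some $f\notin G$ and some state $s'$ with at most one sign. Call it \textit{good} otherwise. The group $G$ permutes the states and preserves the number of signs. So it suffices to test one $f$ from each coset $Gf\ne G$.

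By Lemma~\ref{lem_rigid}, all these cosets have $n(f)\le297$, and at most $351\,|H|$ of them have $n(f)>216$. There are $55$ choices for the cube of $s'$. By Lemma~\ref{lem_cubes} and the inequality $27!<2^{94}$, each of the $54$ cubes contains at most
$$
55\left(2^{94}\cdot2^{216}+351\cdot829440\cdot2^{297}\right)<0.01\cdot2^{338}
$$
bad states.

If $s$ is good, then $K(s)$ is not isomorphic to any $K_S$. It is not isomorphic to $K_1$ or $K_4$ either, since it admits triple flips. Two good states give isomorphic complexes only if they lie in the same $G$-orbit. Hence the number of isomorphism classes not among the $N_0$ known ones is at least
$$
0.99\cdot\frac{54\cdot2^{338}}{351}>8.5\cdot10^{100}.\qedhere
$$
\end{proof}

\appendix
\section{Group elements for Lemma~\ref{lem_lookup}}\label{section_appendix}

An entry $u\colon(z,k)$ means that the element $(z,k)\in G$ is to be applied to the facet with this value of $u$. Here $u$ is a residue or $o$, and $z$ is a vertex number. If no element is listed for a facet, the identity is used.

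For the first necklace, the facets $\co{\xi,u}$ of $B_2$ all use the identity. The facets $\co{I,u,j,k}$ of $B_1$ use the following elements.
$$
\begin{array}{|c|l|l|}
\hline
j&k=14&k=12\\ \hline
4&19\colon(27,8)&19\colon(27,8)\\
13&21\colon(11,10)&21\colon(11,10)\\
22&16\colon(23,4)&15,16,17,19\colon(23,4)\\ \hline
\end{array}
$$

For the second necklace, first translate the facet $\co{C_i,j,u}$ of $B_i$ by $d$, and then apply the listed element.
$$
\begin{array}{|c|c|c|l|}
\hline
i&j&d&\text{elements}\\ \hline
1&22,13,o&0&\text{all }u\colon(27,10)\\ \hline
2&0&0&\text{all }u\colon(27,12)\\
2&19&2&12\colon(24,10);\quad13\colon(4,7);\quad14\colon(23,6);\quad15\colon(7,4);\\
&&&16,18\colon(1,10);\quad17\colon(16,1)\\
2&9&0&12,13,16\colon(2,8);\quad14\colon(20,2);\quad15\colon(7,5);\\
&&&17\colon(7,4);\quad18\colon(27,1)\\ \hline
3&o&2&14\colon(12,11)\\
3&11&2&\\
3&20&2&14\colon(23,4);\quad17\colon(21,1)\\ \hline
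4&25&4&\\
4&12&2&13\colon(4,7);\quad17\colon(8,3);\quad19\colon(24,8);\quad o\colon(9,7)\\
4&2&2&0,11,14,17\colon(16,10);\quad13\colon(4,6);\quad15\colon(16,9);\quad o\colon(9,7)\\ \hline
5&10&6&15\colon(23,1);\quad25\colon(1,9)\\
5&8&6&13\colon(15,7);\quad14\colon(15,6)\\
5&6&6&15\colon(23,1)\\ \hline
\end{array}
$$

\end{document}
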